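\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{block}[thm]{}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{notation}{Notation and conventions}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[Curves on Kummer surfaces and abelian threefolds]
{Curves on Kummer surfaces and the moduli spaces of abelian threefolds $\cA_3(1,d_2,d_3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the moduli space $\cA_3(1,d_2,d_3)$ of polarized abelian threefolds is unirational whenever $d_3\le 10$ or $d_3=12$, and that $\cA_3(1,1,4)$ and $\cA_3(1,4,4)$ are rational. This extends Kanev's theorems on the unirationality of $\cA_3(1,1,d)$ and $\cA_3(1,d,d)$ for $d\le4$. The main construction attaches to a curve of genus three on a Kummer surface the complement of the abelian surface in a five-dimensional Prym variety.
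\end{abstract}
\maketitle

\section*{Introduction}
This paper concerns the moduli spaces $\cA_3(D)$ of abelian threefolds with a polarization of type $D=(1,d_2,d_3)$, $d_2\mid d_3$. We call $d_3$ the exponent of $D$. The space $\cA_3(1,1,1)$ is rational \cite{Ka}. Kanev proved that $\cA_3(1,1,d)$ and $\cA_3(1,d,d)$ are unirational for $d=2,3$ in \cite{K1} and for $d=4$ in \cite{K2}, using Prym varieties of $d$-sheeted coverings of elliptic curves with six branch points. We know of no other published cases. The case $d=5$ is proposed in \cite{K1}, but the later results of \cite{K3} on coverings of degree $5$ require more than $40$ branch points.

Our first main result is that \emph{$\cA_3(D)$ is unirational for every type $D$ of exponent at most $10$ or equal to $12$} (Theorem~\ref{main}). These are 33 types, of which 7 are listed above. In particular $\cA_3(1,1,d)$ is unirational for $d=5,6,7,8,9,10,12$.

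Kanev removes an elliptic curve from a Jacobian. We remove an abelian surface $A$ from a Prym variety. Let $C$ be a curve of genus three on the Kummer surface of $A$ which meets the exceptional curves in six points. Its inverse image in $A$ is a double covering of $C$ whose Prym variety is isogenous to $A\times P$, with $\dim P=3$. The surface has three moduli, the curve moves in three dimensions, and the polarization of $P$ is governed by that of $A$. In Section~\ref{s2} we construct five unirational families of such curves. Two of them rest on the results of Manolache--Schreyer \cite{MS} and Gross--Popescu \cite{GP} on abelian surfaces. In Section~\ref{s3} we prove that $P$ is general in moduli. The remaining types are obtained in Section~\ref{s4} by marking torsion points in the families of \cite{K1}. The use of curves on K3 surfaces to parametrize moduli spaces goes back to Mori and Mukai \cite{MM}.

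Our second main result strengthens the theorem of \cite{K2} in its own case: \emph{$\cA_3(1,1,4)$ and $\cA_3(1,4,4)$ are rational} (Theorem~\ref{rat}). We identify these spaces birationally with the space of plane sections of Cayley's hyperdeterminant.

We do not determine all types for which $\cA_3(D)$ is unirational. The exponent $11$ and the exponents greater than $12$ are left open.

\begin{notation}
We work over $\C$ and write line bundles additively. A lattice is a free $\Z$-module of finite rank with a nondegenerate alternating $\mathbb Q$-valued form. We denote by $U(a)$ the lattice with a basis $u,v$ such that $\langle u,v\rangle=a$. For a polarization $\ell$ on $A$ we denote by $K(\ell)$ the kernel of $A\to\hat A$. Parameter varieties are irreducible and are replaced by open subsets when necessary.
\end{notation}

\section{Preliminaries}\label{s1}

\begin{block}\label{lat}
A lattice of rank $6$ is isomorphic to $U(c)\oplus U(cd_2)\oplus U(cd_3)$ with $c\in\mathbb Q_{>0}$ and integers $d_2\mid d_3$. We call $(1,d_2,d_3)$ its \emph{type}. It may be computed one prime at a time. A polarized Hodge structure of weight one on a lattice of type $D$ gives a point of $\cA_3(D)$.

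Let $\Lambda$ be an algebraic family of such structures over $T$, and let $\Lambda'\subset\Lambda\otimes\mathbb Q$ be another local system of lattices of rank $6$. The two period morphisms have the same local liftings to the Siegel space. So if one of them is dominant, the other is dominant as well.
\end{block}

The next lemma is a local form of the duality of Birkenhake and Lange \cite{BL2}.

\begin{lem}\label{dual}
Let the $p$-part of $D$ be $(1,p^a,p^c)$, and let $D'$ be obtained by replacing it with $(1,p^{c-a},p^c)$. Then $\cA_3(D)\cong\cA_3(D')$.
\end{lem}
\begin{proof}
Let $\Lambda=U(1)\oplus U(d_2)\oplus U(d_3)$. The lattice $\Lambda^\vee\cap p^{-c}\Lambda$ equals $\Lambda^\vee$ at $p$ and $\Lambda$ at the other primes, so it has type $D'$. Rescaling its form and repeating the operation gives $p^{-c}\Lambda$.
\end{proof}

\begin{block}\label{prym}
We recall some facts on Prym varieties (\cite{Mu}, \cite[Ch.~12]{BL1}). Let $\sigma:X\to C$ be a double covering of smooth curves, with involution $\iota$ and six ramification points $r_1,\dots,r_6$. Let $\sigma_*\cO_X=\cO_C\oplus\cO_C(-\eta)$. We identify $H_1(X,\Z)$ with $H^1(X,\Z)$. The anti-invariant part is
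\[
M\cong U(1)^2\oplus U(2)^{g(C)}.
\]
Let $M^0\subset M$ consist of the elements whose product with every element of $M$ is even. If $\gamma$ is a path from $r_i$ to $r_j$, then $\lambda_{ij}=\gamma-\iota\gamma$ belongs to $M$, and its class modulo $M^0$ does not depend on $\gamma$. The classes of $\lambda_{12},\lambda_{23},\lambda_{45},\lambda_{56}$ form a symplectic basis of $M/M^0\cong\mathbb F_2^4$.

Put $N=K_C+\eta$. Then $M^{1,0}=H^0(N)$, and the space of first order deformations of $(X,\iota)$ is dual to $H^0(2N)$. The derivative of the Hodge structure on $M$ is dual to the multiplication $S^2H^0(N)\to H^0(2N)$.
\end{block}

\begin{lem}\label{crit}
Let $g(C)=3$ and let $W\subset H^0(N)$ have dimension $3$. If $W\otimes H^0(K_C)\to H^0(K_C+N)$ is injective, then $W\cdot H^0(N)=H^0(2N)$.
\end{lem}
\begin{proof}
We have $\deg N=7$, so $h^0(K_C+N-x)=8$ for every $x\in C$. Hence $W$ has no base points. Let $\mathcal M$ be the kernel of $W\otimes\cO_C\to N$. It has rank $2$, so $\mathcal M^\vee\cong\mathcal M(N)$. The cokernel of $W\otimes H^0(N)\to H^0(2N)$ injects into $H^1(\mathcal M(N))$. This is dual to $H^0(\mathcal M(K_C))$, which is zero by hypothesis.
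\end{proof}

\begin{block}\label{sd}
We use the following results of Saint-Donat \cite{SD}. Let $F\not\sim0$ be a nef divisor on a K3 surface.
\begin{itemize}
\item[(i)] If $F^2=0$, then $F\sim aF_0$ with $|F_0|$ an elliptic pencil without base points.
\item[(ii)] If $F^2>0$, then $h^0(F)=F^2/2+2$. The system $|F|$ has no base points unless $F\sim(F^2/2+1)F_0+R$, with $|F_0|$ an elliptic pencil and $R$ a $(-2)$-curve. If it has no base points, its members are $2$-connected.
\item[(iii)] If $F^2=6$, $|F|$ has no base points, and no elliptic pencil has $F\cdot F_0=2$, then $|F|$ maps the surface birationally onto a normal surface in $\PP^4$.
\end{itemize}
\end{block}

\section{Curves of genus three on Kummer surfaces}\label{s2}

\begin{block}\label{kum}
Let $A$ be an abelian surface with $NS(A)=\Z\ell$, $\ell$ ample. Let $\tilde A$ be its blow-up at the points $p\in A[2]$, with exceptional curves $e_p$. Let $\pi:\tilde A\to Y=\tilde A/\pm1$ be the map to the Kummer surface. Put $E_p=\pi(e_p)$, and let $\Delta$ be the class with $2\Delta\sim\sum E_p$. It is not effective.

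For a divisor $F$ on $Y$ write $\pi^*F\equiv k\ell-\sum\mu_pe_p$. We call $k$ the \emph{degree} and the numbers $\mu_p=F\cdot E_p$ the \emph{multiplicities} of $F$. One has
\[
2F\cdot F'=kk'\ell^2-\sum\mu_p\mu'_p .
\]
An irreducible curve other than the $E_p$ satisfies $k\ge1$, $\mu_p\ge0$ and
\begin{equation}\label{bound}
\sum\mu_p^2\le k^2\ell^2+4 .
\end{equation}
An effective divisor of degree $0$ does not move. If $\ell$ is principal, neither does one of degree $1$. If $k>0$, then $h^0(F)\ge F^2/2+2$ by Riemann--Roch.

The function $p\mapsto\mu_p-\mu_0 \pmod 2$ is a quadratic form on $A[2]$ with polar form $k\ell$ modulo $2$. Symmetric line bundles of class $k\ell$ correspond bijectively to such forms \cite[\S4.7]{BL1}. If $L$ is symmetric, then $L-\sum m_pe_p$ descends to $Y$ provided the $m_p$ have the corresponding parities.
\end{block}

\begin{block}\label{cases}
We consider a symmetric line bundle $L$ and a divisor $H$ on $Y$ with $\pi^*H=L-\sum m_pe_p$, in the following five cases. The last column is explained in Proposition~\ref{type}.
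\[
\begin{array}{c|c|c|l|c|c}
\text{Case}&\text{type of }\ell&L&\text{nonzero }m_p&H^2&\text{type of }\Lambda\\ \hline
\mathrm{I}&(1,7)&\ell&1,1,1,1,1,1&4&(1,1,7)\\
\mathrm{II}&(1,10)&\ell&3,1,1,1&4&(1,2,10)\\
\mathrm{III}&(1,9)&\ell&1,1,1,1,1,1&6&(1,1,9)\\
\mathrm{IV}&(1,1)&3\ell&1,1,1,1,1,1&6&(1,3,3)\\
\mathrm{V}&(1,6)&2\ell&6&6&(1,1,12)
\end{array}
\]
In Case II the four points are those of $K(\ell)[2]$, and $m_0=3$. In Case IV the six points lie on a symmetric theta divisor. In Case V we have $m_0=6$. In all cases $\sum m_p=6$. Put
\[
G=H+\Delta-\sum_{m_p=0}E_p .
\]
It has the same degree as $H$, and multiplicities $|m_p-1|$. Hence
\[
G^2=H^2-2,\qquad G\cdot H=H^2+3 .
\]
In Cases III--V we fix a point $q\in A[2]$ with $m_q=0$. In Case V we take $q\in K(\ell)[2]$. Put
\[
E=E_q,\qquad H'=H-E,\qquad G'=G-E .
\]
Then $H\cdot E=0$, $G\cdot E=1$, $H'^2=4$, $G'^2=0$ and $(H-2E)^2=-2$.
\end{block}

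\begin{lem}\label{sys}
\begin{itemize}
\item[(a)] $|H|$ has no base points. In Cases III--V it maps $Y$ birationally onto a normal surface in $\PP^4$.
\item[(b)] In Cases I and II, $|G|$ is a net without base points.
\item[(c)] In Cases III--V, $|G'|$ is a pencil without base points, and $|H-2E|$ consists of a single irreducible curve $\Gamma$.
\item[(d)] In Cases III--V, $h^0(G)=4$, and the restrictions $H^0(G)\to H^0(\cO_E(1))$ and $H^0(H')\to H^0(\cO_E(2))$ are surjective.
\end{itemize}
\end{lem}
\begin{proof}
\emph{Step 1. The divisors are nef.} Let $F$ be $H$, or $G$ in Cases I and II, or $G'$. Then $h^0(F)\ge2$ and $F\cdot E_p\ge0$ for all $p$. If $F\cdot R<0$ for an irreducible curve $R$, then $R$ has positive degree and $F-R$ moves. By (\ref{kum}) this can only happen in Cases IV and V, with $R$ of degree $1$. So let $R$ be any irreducible curve of degree $1$ in these cases, with multiplicities $\mu_p$.

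In Case IV, $R$ comes from a symmetric theta divisor. Six of the $\mu_p$ equal $1$ and the others vanish, and at most four of these six points have $m_p=0$. Hence $2H\cdot R\ge6-6$ and $2G'\cdot R\ge6-4-2$.

In Case V the polar form has radical $K(\ell)[2]\cong\mathbb F_2^2$. So the number of odd $\mu_p$ is $4$, $8$ or $12$, and it is $8$ if the parity is not constant on $K(\ell)[2]$. Since $\sum\mu_p^2\le16$, we get $\mu_0\le3$ and
\begin{equation}\label{three}
2H\cdot R=24-6\mu_0\ge6 .
\end{equation}
Moreover
\[
2G'\cdot R=24-5\mu_0-3\mu_q-\sum_{p\ne0,q}\mu_p\ge 8+\mu_0(\mu_0-5)+\mu_q(\mu_q-3)\ge0 .
\]

\emph{Step 2. Base points and birationality.} An elliptic pencil has degree at least $1$, and at least $2$ in Case IV. Comparing degrees excludes the exception in (\ref{sd})(ii) for $H$, and for $G$ in Cases I and II. The class $G'$ is primitive, because $G'\cdot E_p=1$ for some $p$. So (\ref{sd})(i) shows that $|G'|$ is a pencil without base points.

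Suppose $H^2=6$ and $H\cdot F_0=2$ for an elliptic pencil. Then $H-2F_0$ has square $-2$ and positive product with $H$, so it is effective. This forces Case V with $F_0$ of degree $1$, contrary to \eqref{three}. Thus (\ref{sd})(iii) applies.

\emph{Step 3. The curve $\Gamma$.} The class $H-2E$ is effective. Write a member as $\sum R_i+\sum c_pE_p$, with the $R_i$ irreducible of positive degree, not necessarily distinct. The multiplicities of $\sum R_i$ are those of $H-2E$ increased by $2c_p$. In particular the multiplicity at $q$ is at least $4$. We claim that there is only one $R_i$. This is clear in Case III.

In Case IV a curve of degree $1$ has $\mu_q\le1$. A curve of degree $2$ has $0$, $8$ or $16$ odd multiplicities, so $\mu_q\le2$ by \eqref{bound}. Thus several curves would have total multiplicity at most $3$ at $q$.

In Case V there would be two curves of degree $1$, both with $\mu_0=3$, and one of them with $\mu_q\ge2$. By \eqref{bound} it has $\mu_q=2$, hence eight odd multiplicities. Then $\sum\mu_p^2\ge9+4+7>16$, a contradiction.

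So there is a single $R_1$. If some $c_p$ were positive, we would have $R_1^2<(H-2E)^2=-2$. Hence every member is irreducible. Having negative square, it is unique.

\emph{Step 4.} Riemann--Roch gives $h^0(G)\ge4$ and $h^0(H')\ge4$. The kernels of the two restrictions have dimensions $2$ and $1$ by (c). This proves (d).
\end{proof}

\begin{block}\label{curves}
In Cases I and II let $C$ be a general member of $|H|\cong\PP^3$. It is smooth of genus $3$.

In Cases III--V let $y\in Y$ be a general point, and let $C_0$ be a general member of the pencil of curves in $|H|$ singular at $y$. It is a general tangent hyperplane section of the image of $Y$ in $\PP^4$. This surface is not covered by lines, so its dual variety is a hypersurface. By biduality the hyperplane is tangent only at $y$, where the section has a node. Biduality also shows that the hyperplane misses the singular points of the surface and is not tangent to the image of any $E_p$. Since $C_0$ is $2$-connected, it is irreducible. Its normalization $C$ has genus $3$.

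In every case the curves form an irreducible family of dimension $3$, and they meet $\sum E_p$ transversally in six points. So $\pi$ induces a double covering $X\to C$ as in (\ref{prym}), with $g(X)=8$ and $\eta=\Delta|_C$. There is an equivariant map $f:X\to A$, birational onto a curve of class $L$. Put
\[
M_A=f^*H^1(A,\Z)\subset M,\qquad \Lambda=M_A^\perp\subset M .
\]
Then $\Lambda$ is a polarized Hodge structure of rank $6$.
\end{block}

\begin{pro}\label{type}
The lattice $\Lambda$ has the type given in {\rm(\ref{cases})}. In Case II the choice of one of the three points of $C\cap E_0$ determines a sublattice of type $(1,1,5)$. In Case IV the choice of a plane $\Pi\subset A[3]$ with nontrivial Weil pairing determines an overlattice of type $(1,3,9)$.
\end{pro}
\begin{proof}
We first show that $M_A$ is primitive in $M$. Otherwise $f$ lifts to an \'etale covering of $A$ of prime degree $n$. The $n$ translates of the lifted curve add up to the inverse image of $f(X)$. So the lifted curve has arithmetic genus $L^2/2n+1$. This is less than $8$, except in Case V with $n=2$ or $3$, where it is $13$ or $9$. In that case six branches pass through the $n$ points over the origin. They lower the genus by at least $6$, respectively $3$, which again contradicts $g(X)=8$.

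Let $L$ have type $(a,b)$. The form on $M_A$ is $\int_A\alpha\wedge\beta\wedge c_1(L)$, so $M_A\cong U(a)\oplus U(b)$. At odd primes $M$ is unimodular. Hence the odd parts of $\Lambda^\vee/\Lambda$ and $M_A^\vee/M_A$ are canonically isomorphic, compatibly with their pairings up to sign. This gives the odd part of the type.

We now work over $\Z_2$, where $M\cong U(1)^2\oplus U(2)^3$. A unimodular sublattice of $M$ is an orthogonal summand. So is a sublattice $U(2)^i$ contained in $M^0$. For $\alpha\in H^1(A,\Z)$, the parity of $\langle f^*\alpha,\lambda_{ij}\rangle$ is the value of $\alpha$ on
\[
f(r_j)-f(r_i)\in A[2]=H_1(A,\mathbb F_2).
\]

In Cases I, III and IV, $M_A$ is unimodular, so $\Lambda\cong U(2)^3$.

In Case II the summand $U(10)$ of $M_A$ vanishes on $K(\ell)[2]$, so it lies in $M^0$. Thus $M=M_A\oplus\Lambda$ and $\Lambda\cong U(1)\oplus U(2)^2$.

In Case V, $M_A\subset M^0$. Being primitive, $M_A/2M_A$ injects into $M^0/2M\cong\mathbb F_2^6$. Extend a basis of $M_A$ to six elements of $M^0$ which give a basis of $M^0/2M$. They span a sublattice $M'\cong U(2)^3$, whose complement is $U(1)^2$. After the form is halved, $M'$ is unimodular and $M_A\cong U(1)\oplus U(2)$, so the complement of $M_A$ in $M'$ is $U(2)$. Thus $\Lambda\cong U(1)^2\oplus U(4)$.

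This proves the first statement. In Case II let $r_1,r_2$ lie over the two points of $C\cap E_0$ which were not chosen. The nonzero character $\langle\,\cdot\,,\lambda_{12}\rangle$ modulo $2$ vanishes on $M_A$ and on $M^0$. So its kernel in $\Lambda$ is $U(2)^3$ over $\Z_2$, and has type $(1,1,5)$.

In Case IV the $3$-part of $\Lambda^\vee/\Lambda$ is identified with $A[3]$. The inverse image of $\Pi$ in $\Lambda^\vee$ is $U(1)\oplus U(3)\oplus U(1/3)$ over $\Z_3$, and has type $(1,3,9)$.
\end{proof}

\begin{pro}\label{fam}
In each case there is a family of curves as in {\rm(\ref{curves})}, over a unirational variety $T$, in which $A$ has three moduli and $C$ is general on $Y$. In Cases II and IV the family may be taken to include the choices of Proposition~\ref{type}.
\end{pro}
\begin{proof}
The condition $NS(A)=\Z\ell$ will hold at a very general point of $T$. The smoothness and transversality properties of (\ref{curves}) then hold on an open set. It is enough to give $A$ as a torsor with an involution, since $X$ and $\Lambda$ do not depend on the choice of a fixed point as origin.

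\emph{Case I.} The moduli space $\cA_2^{lev}(1,7)$ of surfaces with canonical level structure is rational \cite{MS,GP}. Its general point gives a Heisenberg invariant surface in $\PP^6$, preserved by the involution $x_i\mapsto x_{-i}$. The system $|H|$ is cut out by the four even linear forms. So we take $T$ open in $\cA_2^{lev}(1,7)\times\PP^3$.

\emph{Case II.} The space $\cA_2^{lev}(1,10)$ is rational \cite{GP} and generically carries a universal surface. The bundle $L$ is uniquely determined by its quadratic form, so it is defined over the function field. Choose a point of $E_0=\PP(T_0A)$, and then a member of $|H|$ through it. The result is a tower of projective bundles.

In the other cases it suffices to parametrize $A$, $L$ and a general point of $A$ by a unirational variety. The curves singular at the image $y$ of this point then form a $\PP^1$-bundle $T$ over it.

\emph{Cases III and IV.} Let $\mathcal G\cong(\Z/3)^2\subset PGL_3$ be the image of the Heisenberg group. The invariant sextics
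\[
\textstyle\sum x_i^6,\quad\sum_{i<j}x_i^3x_j^3,\quad x_0x_1x_2\sum x_i^3,\quad (x_0x_1x_2)^2
\]
span a $\PP^3$. The Fermat sextic is smooth and $\mathcal G$ acts freely on it, so the same holds for a general member $\tilde B$. The curve $B=\tilde B/\mathcal G$ has genus $2$, and the covering corresponds to a plane $\Pi\subset J(B)[3]$.

If the Weil pairing were trivial on $\Pi$, the monodromy would lift to the Heisenberg group. Then $\cO_{\tilde B}(1)$ would descend to $B$ up to a torsion twist, which is impossible because $9\nmid6$. A smooth sextic has only one plane embedding of degree $6$, and $\mathcal G$ has finite normalizer. Hence $B$ has three moduli.

Three general points of $\PP^2$ lie on exactly one $\tilde B$. So $(\PP^2)^3$ parametrizes the pairs $(B,\Pi)$ together with three general points $p_i\in B$. These give a general point $p_1+p_2+p_3-K_B$ of $Pic^1B$. This torsor has the involution $\xi\mapsto K_B-\xi$ and the symmetric theta divisor $\Theta=B$. In Case IV we take $A=Pic^1B$ and $L=3\Theta$. In Case III we take $A=Pic^1B/\Pi$, and for $L$ the image of $\Theta$, which has type $(1,9)$.

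\emph{Case V.} Let $g$ be a cubic and $h$ a quadratic polynomial. On the curve $B:\ z^2=g(x)^2-h(x)^3$, the divisor $\{h=0,\ z=g\}$ minus $K_B$ has order $3$. A general curve of genus $2$ has this classical form. Mark two Weierstrass points, over $x_1$ and $x_2$, and two points $(x_3,z_3)$, $(x_4,z_4)$. Put $u_i=g(x_i)/h(x_i)$ for $i=1,2$, and $u_j=g(x_j)+z_j$ for $j=3,4$. Then
\[
h(x_i)=u_i^2,\qquad g(x_i)=u_i^3,\qquad 2g(x_j)=u_j+h(x_j)^3/u_j .
\]
By interpolation, $x_1,\dots,x_4$, $u_1,\dots,u_4$ and $h(x_3)$ are free parameters for these data.

The data give a point of order $6$ and a general point of $J(B)$. Let $A\to J(B)$ be the cyclic isogeny of degree $6$ defined by the first point. It has a polarization of type $(1,6)$. Let $L$ be the pull-back of the totally symmetric bundle $2\Theta$. Multiplication by $6$ on $J(B)$ factors through an isogeny $J(B)\to A$, which carries the second point to a general point of $A$.
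\end{proof}

\section{The Prym mapping}\label{s3}

\begin{block}\label{ident}
Let $W=\Lambda^{1,0}\subset H^0(N)$, and let $s\in H^0(H)$ be the equation of $C$ or $C_0$. In Cases III--V adjunction gives
\begin{equation}\label{W}
H^0(K_C)=H^0(H\otimes I_y)/\C s,\qquad W=H^0(G\otimes I_y).
\end{equation}
To see the second equality, let $S$ be the blow-up of $\tilde A$ at the two points over $y$. It contains $X$. A section of $G$ vanishing at $y$ gives an anti-invariant $2$-form on $S$ with a simple pole along $X$. Its residue is killed by the Gysin map $H^1(X)\to H^3(S)$, so it is orthogonal to $M_A$. The residue map is injective, since $G-H$ is not effective. Both spaces have dimension $3$, so they coincide. In Cases I and II the same argument proves \eqref{W} without the ideal $I_y$.
\end{block}

\begin{pro}\label{inj}
For $C$ general as in {\rm(\ref{curves})}, the multiplication $W\otimes H^0(K_C)\to H^0(K_C+N)$ is injective.
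\end{pro}
\begin{proof}
Let $\mathcal R$ be the kernel of $H^0(G)\otimes H^0(H)\to H^0(G+H)$. Suppose the statement fails. Let $w_1,w_2,w_3$ be a basis of $W$. By \eqref{W} there are sections $s_i\in H^0(H)$, not all multiples of $s$, such that $\sum w_is_i$ vanishes on the curve. So $\sum w_is_i=ws$ with $w\in H^0(G)$, and
\[
0\ne r=\sum w_i\otimes s_i-w\otimes s\in\mathcal R .
\]

\emph{Cases I and II.} Here the $w_i$ span $H^0(G)$, so we may write $r=\sum w_i\otimes s_i'$. The $s'_i$ span a space of dimension at least $2$, since a product of nonzero sections is nonzero. Remove their fixed part, and let $F$ be the moving part. It has degree $1$, so the fixed part is supported on the $E_p$. Thus $F$ has multiplicities $\mu_p\ge m_p$.

Let $\mathcal K$ be the kernel of $H^0(G)\otimes\cO_Y\to G$. It is a bundle of rank $2$ with $c_1=-G$ and $c_2=G^2=2$. The $s'_i$ give a section of $\mathcal K(F)$ with finitely many zeros. Therefore
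\[
0\le c_2(\mathcal K(F))=2-G\cdot F+F^2=2-\tfrac12\sum\mu_p(\mu_p-|m_p-1|)\le2-\tfrac12\sum m_p=-1,
\]
which is absurd.

\emph{Cases III--V. Step 1.} Write $r(\,\cdot\,,y)\in H^0(G)$ and $r(y,\,\cdot\,)\in H^0(H)$ for the partial evaluations of $r$. Since the $w_i$, the $s_i$ and $s$ vanish at $y$,
\begin{equation}\label{cond}
r(\,\cdot\,,y)=0,\qquad r(y,\,\cdot\,)\in\C s .
\end{equation}
The pairs $(y,[s])$ for which some nonzero $r\in\mathcal R$ satisfies \eqref{cond} form a closed subset of $Y\times|H|$. By assumption it contains every pair with $y$ general and $s$ singular at $y$.

\emph{Step 2.} Let $y_0\in E$ and let $s_0$ be the equation of $\Gamma+2E$. We show that $(y_0,[s_0])$ is a limit of such pairs. Take local coordinates $(x,t)$ at $y_0$ with $E=\{t=0\}$. Trivialize $H$ by a global section which does not vanish on $E$. Every section of $H$ then has the form $c+t\varphi(x,t)$, where $c$ is a constant and $\varphi$ represents a section of $H'$. For $t\ne0$ it is singular at $(x,t)$ if and only if
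\[
c+t\varphi=0,\qquad \varphi+t\,\partial_t\varphi=0,\qquad\partial_x\varphi=0
\]
at that point. By Lemma~\ref{sys}(d) these three linear conditions remain independent for $t=0$. So they define a $\PP^1$-bundle over a neighborhood of $y_0$. Its fiber over $y_0$ contains $[s_0]$, which proves the claim.

\emph{Step 3.} We obtain $0\neq r\in\mathcal R$ which satisfies \eqref{cond} for $(y_0,s_0)$. Since $H$ is trivial on $E$, the first condition says that $r\in H^0(G)\otimes H^0(H')$. We regard $s_0$ as a section of $H'$, with divisor $\Gamma+E$.

The restriction of $r$ to $E\times E$ is a form of bidegree $(1,2)$. It vanishes on the diagonal because $r\in\mathcal R$, and on $\{y_0\}\times E$ by the second condition. Hence it is zero. By Lemma~\ref{sys} this means that
\[
r=u_1\otimes t_1+u_2\otimes t_2+w'\otimes s_0,
\]
where $u_1,u_2$ is a basis of $H^0(G')\subset H^0(G)$, $t_i\in H^0(H')$ and $w'\in H^0(G)$.

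On $\Gamma$ the relation becomes $u_1t_1+u_2t_2=0$. As sections of $G'$, the $u_i$ have no common zero. So $(t_1,t_2)|_\Gamma=\rho\,(u_2,-u_1)$, where $\rho$ is a section of $(H'-G')|_\Gamma$. But $\Gamma$ is irreducible and
\[
(H'-G')\cdot\Gamma=(H-G)\cdot(H-2E)=-3+2=-1 .
\]
Thus $\rho=0$ and the $t_i$ vanish on $\Gamma$. Since $H'-\Gamma\sim E$, they are multiples of $s_0$. Then $r=w''\otimes s_0$ for some $w''$, and $r\in\mathcal R$ forces $r=0$. This is a contradiction.
\end{proof}

\begin{pro}\label{dom}
$\cA_3(D)$ is unirational for $D=(1,1,5)$, $(1,1,7)$, $(1,1,9)$, $(1,3,9)$, $(1,2,10)$ and $(1,1,12)$.
\end{pro}
\begin{proof}
Let $T$ be one of the families of Proposition~\ref{fam}, and let $\varPhi$ be the period mapping of $\Lambda$. The pairs $(A,C)$ have six moduli. A given curve $X$ arises from only countably many of them, because $A$ is a quotient of $J(X)$. So at a very general point of $T$ the Kodaira--Spencer map to $H^0(2N)^*$ has rank $6$.

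Let $\xi\in H^0(2N)^*$ be the image of a vector in the kernel of $d\varPhi$. The decomposition $M_{\mathbb Q}=(M_A)_{\mathbb Q}\oplus\Lambda_{\mathbb Q}$ is flat, so $\xi$ annihilates $W$. That is, $\xi$ vanishes on $W\cdot H^0(N)$. By Proposition~\ref{inj} and Lemma~\ref{crit}, $\xi=0$. Hence $d\varPhi$ has rank $6$ and $\varPhi$ is dominant. We conclude by Proposition~\ref{type} and (\ref{lat}).
\end{proof}

\section{Coverings of elliptic curves with marked branch points}\label{s4}

\begin{block}\label{ell}
Now let $C$ in (\ref{prym}) be an elliptic curve with origin $o$, and put $b_i=\sigma(r_i)$. Then $M\cong U(1)^2\oplus U(2)$ is the lattice of the Prym threefold $P$. The map $S^2H^0(\eta)\to H^0(2\eta)$ is bijective, since a plane cubic lies on no conic. So, as in \cite{K1}, a family in which $(C,\sum b_i)$ is general has dominant period mapping.

Suppose points $c_i,c_j\in C$ are given with $2c_i=b_i$ and $2c_j=b_j$ in the group law. Put
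\[
\epsilon_{ij}=[r_j-r_i-\sigma^*(c_j-c_i)]\in J(X).
\]
Write a path from $r_i$ to $r_j$ as $\gamma=\frac12(\gamma-\iota\gamma)+\frac12(\gamma+\iota\gamma)$. This shows that $\epsilon_{ij}$ differs from $\frac12\lambda_{ij}$ by an element of $\sigma^*C[2]=\frac12M^0/M$. Thus $\epsilon_{ij}\in P[2]$ is represented by $\frac12v_{ij}$, with $v_{ij}\equiv\lambda_{ij}$ modulo $M^0$.

If all the $c_i$ are given, we may change the $v_{ij}$ by elements of $2M$ so that, over $\Z_2$, the pairs $v_{12},v_{23}$ and $v_{45},v_{56}$ span orthogonal unimodular summands. Their complement is $U(2)$.
\end{block}

\begin{pro}\label{two}
$\cA_3(D)$ is unirational for $D=(1,2,4)$, $(1,2,8)$ and $(1,1,8)$.
\end{pro}
\begin{proof}
The data $(C,c_1,\dots,c_6)$ are parametrized by the rational variety of plane cubics with six marked points. Take $o=c_1$ and $b_i=2c_i$, and let $\eta$ be the divisor $c_1+\dots+c_6-3o$. Then $2\eta\sim\sum b_i$, and the $b_i$ are general. Divide $P$ by the subgroup generated by the first one, three or four of the points $\epsilon_{12},\epsilon_{23},\epsilon_{45},\epsilon_{56}$. The resulting lattices are
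\[
U(\tfrac12)\oplus U(1)\oplus U(2),\qquad U(\tfrac14)\oplus U(\tfrac12)\oplus U(2),\qquad U(\tfrac14)^2\oplus U(2).
\]
They have the stated types, and (\ref{lat}) applies.
\end{proof}

\begin{pro}\label{triple}
$\cA_3(D)$ is unirational for $D=(1,3,6)$ and $(1,6,12)$.
\end{pro}
\begin{proof}
We use the triple coverings of \cite[\S2]{K1}. Let $F_1$ be the nonsplit extension of $\cO_C(o)$ by $\cO_C$, and let $F=F_1(o)$. It is stable of degree $3$. The bundle $\mathcal V=S^3F\otimes(\det F)^{-1}$ is semistable of slope $3/2$. So it is globally generated, $h^0(\mathcal V)=6$, and $h^0(\mathcal V(-b))=2$ for all $b\in C$.

Its sections define a linear system $\PP^5$ of curves $Z\subset\PP(F)$. The general one is a simple triple covering of $C$, with branch divisor in $|6o|$. The embedding in $\PP(F)$ is canonical \cite{Mi} and $F$ is simple, so distinct members give inequivalent coverings. Only finitely many coverings have a given branch divisor. Hence the branch divisor is general in $|6o|$.

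Choose general points $c_1,c_2\in C$, and general points $z_1,z_2\in\PP(F)$ over $b_1=2c_1$ and $b_2=2c_2$. Then choose $Z$ meeting the two fibers multiply at $z_1$ and $z_2$. This imposes at most four linear conditions on $Z$. So, with $(C,o)$ varying, the choices form a unirational variety. For fixed $(C,o)$ they form an irreducible variety $I$ of dimension at least $5$.

We claim that $I$ dominates $\PP^5$. The members containing a fiber form a family of dimension $2$. Any other nonreduced member is a sum of three sections, two of them equal. They correspond to line subbundles of $F$ of total degree $3$, hence of degree $1$ each, and such subbundles depend on one parameter. So all these special members form a family of dimension at most $2$. Since $z_i\in Z$, they account for a subset of $I$ of dimension at most $4$. Every other member has only finitely many nonreduced fibers. Thus $I\to\PP^5$ is generically finite, and the claim follows.

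Let $X\to C$ be the discriminant double covering of $Z\to C$. The Galois closure of $Z$ is an \'etale cyclic triple covering of $X$, and $\iota$ inverts its group. It therefore defines a subgroup $\langle\delta\rangle\subset P$ of order $3$. The quotients $P/\langle\delta\rangle$ and $P/\langle\delta,\epsilon_{12}\rangle$ have lattice $U(\frac13)\oplus U(1)^2$ over $\Z_3$. Over $\Z_2$ they have types $(1,1,2)$ and $(1,2,4)$. So their types are $(1,3,6)$ and $(1,6,12)$. We conclude by (\ref{ell}) and (\ref{lat}).
\end{proof}

\begin{thm}\label{main}
The moduli space $\cA_3(1,d_2,d_3)$ is unirational whenever $d_3\le10$ or $d_3=12$.
\end{thm}
\begin{proof}
Every such type is equivalent, under the operations of Lemma~\ref{dual}, to $(1,1,d_3)$ or to one of $(1,2,4)$, $(1,2,8)$, $(1,3,9)$, $(1,2,12)$. The types $(1,1,d)$ with $d\le4$ are treated in \cite{Ka,K1,K2}. The types $(1,1,6)$, $(1,1,10)$ and $(1,2,12)$ are equivalent to $(1,3,6)$, $(1,2,10)$ and $(1,6,12)$. So all the remaining cases are covered by Propositions~\ref{dom}, \ref{two} and \ref{triple}.
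\end{proof}

\begin{rem}
For a surface of type $(1,11)$ the analogue of Case I has $H^2=8$, and the curves of geometric genus three have two nodes. They no longer form a projective bundle over a unirational base in any way we can see. We do not know whether $\cA_3(1,1,11)$ is unirational.
\end{rem}

\section{Rationality of $\cA_3(1,1,4)$}\label{s5}

\begin{block}\label{klein}
Let $\Lambda=U(1)^2\oplus U(4)$. The lattice $\Lambda_1=\Lambda^\vee\cap\frac12\Lambda$ is unimodular. The orthogonal complement of $\Lambda/2\Lambda_1$ in $\Lambda_1/2\Lambda_1$ is a nondegenerate plane $\Pi$. Conversely, every such pair $(\Lambda_1,\Pi)$ determines a lattice of type $(1,1,4)$. So $\cA_3(1,1,4)$ is birational to the space of pairs $(C,\Pi)$, where $C$ is a plane quartic and $\Pi\subset J(C)[2]$ is a plane with nontrivial Weil pairing. This is the space of non-isotropic Klein coverings considered in \cite{BO}.

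Let $V=V_1\otimes V_2\otimes V_3$ with $V_i=\C^2$, viewed as a space of trilinear forms. The group $\mathcal G=PGL_2^3\rtimes S_3$ acts on the Grassmannian $Gr(3,V)$. Cayley's hyperdeterminant is an invariant quartic on $V$. It is the discriminant of each of the three binary quadratic forms obtained by slicing a tensor (cf.\ \cite{Bh}).
\end{block}

\begin{pro}\label{hyp}
$\cA_3(1,1,4)$ is birational to $Gr(3,V)/\mathcal G$.
\end{pro}
\begin{proof}
For a general $\mathcal N\in Gr(3,V)$ put
\[
S=\{(x,y,t)\in\PP^1\times\PP^1\times\PP(\mathcal N)\ :\ t(x,y,\,\cdot\,)=0\}.
\]
This is a del Pezzo surface of degree $2$. It is the double covering of $\PP(\mathcal N)$ branched along the quartic $C$ cut out by the hyperdeterminant. It is also the blow-up of $\PP^1\times\PP^1$ at the six points where a $3\times2$ matrix of $(1,1)$-forms drops rank. The ideal $I$ of these points has the resolution
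\[
0\to V_3^*\otimes\cO(-3,-3)\to\mathcal N^*\otimes\cO(-2,-2)\to I\to0 .
\]
So the matrix is recovered, up to changes of bases, from the syzygies of bidegree $(1,1)$ of $H^0(I(2,2))$. Hence $Gr(3,V)/PGL(V_3)$ maps generically injectively to the space of six unordered points of $\PP^1\times\PP^1$. The target has dimension $12$ and the source at least $12$, so the map is birational.

It follows that $Gr(3,V)/PGL_2^3$ is birational to the space of del Pezzo surfaces of degree $2$ with two conic classes $f_1,f_2$ such that $f_1f_2=1$. Equivalently, one gives two roots $\alpha_i=f_i+K_S$ with $\alpha_1\alpha_2=-1$. The involution of $S$ acts on the roots by $-1$. Restriction to $C$ identifies the pairs $\pm\alpha$ with the $63$ nonzero points of $J(C)[2]$, and the intersection form modulo $2$ with the Weil pairing \cite[Ch.~IX]{DO}. Thus $Gr(3,V)/PGL_2^3$ is birational to the space of triples $(C,\eta_1,\eta_2)$ with $\langle\eta_1,\eta_2\rangle=1$ in $\mathbb F_2$.

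The fiber of $f_1$ over $x$ maps onto the conic $\det t(x,\,\cdot\,,\,\cdot\,)=0$. This conic cuts twice a divisor of $|K_C+\eta_1|$ on $C$. The same holds for the second factor, and the third factor gives a point $\eta_3$ in the same way. The group $S_3$ permutes the $\eta_i$, so $\langle\eta_i,\eta_j\rangle=1$ for all $i\ne j$.

Now $\eta_3$ is a rational function of $(C,\eta_1,\eta_2)$. So it is fixed by the stabilizer of $\eta_1$ and $\eta_2$ in the monodromy group $Sp_6(\mathbb F_2)$, and therefore lies in their span. Hence $\eta_3=\eta_1+\eta_2$. Dividing by $S_3$ gives the space of pairs $(C,\Pi)$ of (\ref{klein}).
\end{proof}

\begin{thm}\label{rat}
The moduli spaces $\cA_3(1,1,4)$ and $\cA_3(1,4,4)$ are rational.
\end{thm}
\begin{proof}
By Lemma~\ref{dual} and Proposition~\ref{hyp} it suffices to treat $Gr(3,V)/\mathcal G$.

\emph{Step 1.} The tensor product of the area forms is a symplectic form on $V$, preserved by $\mathcal G$ up to scalars. Its restriction to a general $\mathcal N$ has a one-dimensional kernel. This gives an equivariant map $Gr(3,V)\dashrightarrow\PP(V)$, whose fiber over $[v]$ is open in $Gr(2,v^\perp/v)$.

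The point $v=e_{000}+e_{111}$ has dense orbit in $\PP(V)$. Its stabilizer preserves the pair of summands, so it is $\mathbb T\rtimes(S_3\times\langle\tau\rangle)$. Here $\tau$ exchanges $0$ and $1$ in all factors, and $\mathbb T$ consists of the triples $(\mathrm{diag}(1,t_i))_i$ with $t_1t_2t_3=1$. Our quotient is therefore birational to the quotient of $Gr(2,v^\perp/v)$ by this stabilizer.

\emph{Step 2.} Use the basis $e_{100},e_{010},e_{001},e_{011},e_{101},e_{110}$ of $v^\perp/v$. A plane is a matrix with columns $x_1,x_2,x_3,y_1,y_2,y_3\in\C^2$, up to $GL_2$. The torus multiplies $x_i$ by $t_i$ and $y_i$ by $t_i^{-1}$. The group $S_3$ permutes the indices, and $\tau$ exchanges $x_i$ and $y_i$. Choose relations
\[
\sum a_ix_i=0,\qquad\sum b_iy_i=0,\qquad a_1a_2a_3=b_1b_2b_3=1 .
\]
Let $\Sigma=\C^3/\C(1,1,1)$. Let $\alpha,\beta:\Sigma\to\C^2$ send the $i$-th standard vector to $a_ix_i$ and to $b_iy_i$ respectively. Put
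\[
g=\beta^{-1}\alpha,\qquad h=(\det g)\,g\in GL(\Sigma),\qquad c=(a_1b_1:a_2b_2:a_3b_3)\in\PP^2 .
\]
The only ambiguity is $(a,b)\mapsto(\zeta a,\zeta'b)$ with $\zeta^3=\zeta'^3=1$. It multiplies $g$ by $\zeta/\zeta'$ and $(a_ib_i)_i$ by $\zeta\zeta'$. So $h$ and $c$ are well defined, and they are invariant under $GL_2\times\mathbb T$.

Conversely, $(h,c)$ determines $g$ and $(a_ib_i)_i$ up to two cube roots of unity. These are exactly absorbed by $\zeta$ and $\zeta'$. Using $\mathbb T$ and $GL_2$ to normalize $a$ and $\beta$, we recover the matrix. Hence $Gr(2,v^\perp/v)/\mathbb T$ is birational to $GL(\Sigma)\times\PP^2$. The group $S_3$ conjugates $h$ and permutes the coordinates of $c$, while $\tau$ inverts $h$ and fixes $c$.

\emph{Step 3.} Replace $h$ by $(1-h)(1+h)^{-1}$, and $\PP^2$ by the affine plane $\sum c_i=1$. The action of $S_3\times\langle\tau\rangle$ becomes linear on $End(\Sigma)\oplus\Sigma$, with $\tau=-1$ on $End(\Sigma)$. The representation $End(\Sigma)$ has a summand $\Sigma$, on which the group acts faithfully as the dihedral reflection group of order $12$. The quotient of this summand is an affine plane. By the no-name lemma \cite{Do}, the quotient of a representation with a faithful summand is birational to the product of the quotient of that summand with an affine space. So our quotient is birational to $\mathbb A^2\times\mathbb A^4$.
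\end{proof}

\end{document}
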